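\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\mathbf r}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claimm}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Centerpole sets of subexponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $C\subset\IZ^n$ is {\em $k$-centerpole\/} if every $k$-coloring of $\IZ^n$ has an infinite monochromatic subset that is symmetric about a point of $C$. Let $c_k(\IZ^n)$ be the least size of such a set. We prove that $c_k(\IZ^n)\le\exp\big((4+o(1))\sqrt{k\ln k}\big)$ for $n\ge k$. The previous upper bound was $(1-o(1))2^k$, and Banakh and Chervak asked whether the growth is exponential. We also prove that a $k$-centerpole set of diameter $D$ has at least $\exp\big(\kappa\sqrt{k/(\ln k\cdot\ln(kD))}\big)$ points, where $\kappa>0$ is absolute. Hence the least size of a $k$-centerpole set of diameter $\exp(k^{o(1)})$ is $\exp(k^{1/2+o(1)})$.
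\end{abstract}
\maketitle

\section{Introduction}

Banakh and Protasov \cite{BP} showed that however the group $\IZ^k$ is colored in $k$ colors, some infinite monochromatic set is symmetric about a vertex of the cube $\{0,1\}^k$. With $k+1$ colors all infinite monochromatic symmetric sets can be avoided. It is natural to ask how many centers of symmetry are really needed, which leads to the following notion from \cite{Ba} and \cite{BC}.

\begin{definition} A set $C\subset\IZ^n$ is {\em $k$-centerpole\/} if for every coloring of $\IZ^n$ in $k$ colors there are a point $c\in C$ and an infinite monochromatic set $S$ with $S=2c-S$. The least cardinality of such a set is denoted by $c_k(\IZ^n)$.
\end{definition}

A set that is $k$-centerpole in a subgroup is $k$-centerpole in the whole group, so $c_k(\IZ^n)\le c_k(\IZ^k)$ for $n\ge k$. Banakh \cite{Ba} proved that $\frac12k(k+1)\le c_k(\IZ^k)<2^k$. Banakh and Chervak \cite{BC} found the values $1,3,6,12$ for $k\le4$ and improved the estimates to
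$$\tfrac12(k^2+3k-4)\le c_k(\IZ^k)\le 2^k-1-\max_{s\le k-2}\tbinom{k-1}{s-1}\quad\mbox{for $k\ge4$};$$
see also the survey \cite{Ba2}. We know of no later improvement. The right-hand side is $(1-o(1))2^k$, and Problem 3 of \cite{BC} asks whether $c_k(\IZ^k)$ grows exponentially. Our main theorem gives a negative answer.

\begin{theorem}\label{t:upper} There is an absolute constant $K$ such that for all sufficiently large $k$ the cube $[-k^2,k^2]^k$ contains a $k$-centerpole subset of $\IZ^k$ with at most $k^Ke^{4\sqrt{k\ln k}}$ points. Consequently,
$$c_k(\IZ^n)\le k^Ke^{4\sqrt{k\ln k}}\quad\mbox{for all $n\ge k$}.$$
\end{theorem}

By monotonicity, the same bound holds for the numbers $c_k(G)$ and $c_k^B(G)$ of \cite{BC} whenever the topological group $G$ contains a discrete copy of $\IZ^k$.

The set in Theorem~\ref{t:upper} is chosen at random. At the price of a logarithmic factor in the exponent there is an explicit example, valid for every $k\ge2$.

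\begin{theorem}\label{t:ball} For $k\ge2$ the set
$$\big\{x\in\{-1,0,1\}^k:\|x\|_1\le\sqrt{2k\ln(k+1)}\big\}$$
is $k$-centerpole in $\IZ^k$. It has at most $(2k+1)^{\sqrt{2k\ln(k+1)}}$ points.
\end{theorem}

The square root in these bounds cannot be improved unless one uses sets of very large diameter. Here and below the {\em diameter\/} is taken in the norm $\|\cdot\|_1$.

\begin{theorem}\label{t:lower} There is an absolute constant $\kappa>0$ such that for all $k\ge2$ and all $n$, each finite $k$-centerpole set $C\subset\IZ^n$ of diameter $D$ satisfies
$$\ln|C|\ge\kappa\sqrt{\frac{k}{\ln k\cdot\ln(kD)}}.$$
\end{theorem}

Write $c_k(\IZ^n;D)$ for the least size of a $k$-centerpole subset of $\IZ^n$ of diameter at most $D$. The set in Theorem~\ref{t:ball} has diameter at most $2k$, so Theorems~\ref{t:ball} and \ref{t:lower} combine as follows.

\begin{corollary}\label{c:sharp} If $n\ge k$ and $2k\le D\le\exp(k^{o(1)})$, then
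$$c_k(\IZ^n;D)=\exp\big(k^{1/2+o(1)}\big)\quad\mbox{as $k\to\infty$}.$$
The smallest $k$-centerpole subset of $\{-1,0,1\}^k$ also has $\exp(k^{1/2+o(1)})$ points.
\end{corollary}

The examples of \cite{BP} and the sandwiches of \cite{BC} all lie in $\{-1,0,1\}^k$. Theorem~\ref{t:lower} also shows that a $k$-centerpole set of polynomial size, if one exists, has diameter $\exp(\Omega(k/\ln^3k))$. We have not been able to remove the dependence on $D$. For the unrestricted number $c_k(\IZ^k)$ the best lower bound remains the quadratic one quoted above.

The same exponent occurs in a related problem. Adiprasito, Avvakumov and Karasev \cite{AAK} triangulated $\IR P^d$ with $\exp(d^{1/2+o(1)})$ vertices, and Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV} proved that the minimum is $\exp(\Theta(\sqrt d))$. These results suggested the shape of ours but are not used in the proofs. As in \cite{BC}, our upper bounds rest on the Borsuk--Ulam theorem. We apply it to local densities of the colors instead of a triangulated sphere, and finish with concentration of measure. The lower bound comes from an entropy estimate and a reduction of dimension. The classical tools involved are credited where they are used.

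The paper is arranged as follows. Section~\ref{s:crit} contains two criteria for being centerpole. Theorems~\ref{t:ball} and \ref{t:upper} are proved in Sections~\ref{s:ball} and \ref{s:upper}. Section~\ref{s:rank} introduces rank vectors, and Section~\ref{s:cover} uses them to color all of $\IZ^m$ except a small set. Theorem~\ref{t:lower} is proved in Section~\ref{s:lower}, and Section~\ref{s:OP} lists open problems.

\section{Two criteria for centerpole sets}\label{s:crit}

Throughout, $\|\cdot\|$ is the Euclidean norm.

\begin{definition} Let $B\subset\IZ^n$. The {\em sum graph\/} $\Gamma(B)$ has vertex set $\IZ^n$, and $x,y$ are adjacent if $x+y\in B$; loops are allowed. A set $Y\subset\IZ^n$ is {\em $B$-free\/} if $(Y+Y)\cap B=\emptyset$.
\end{definition}

\begin{lemma}\label{l:free} A finite set $C\subset\IZ^n$ fails to be $k$-centerpole if and only if $\IZ^n$ is the union of a finite set and $k$ sets which are $2C$-free, where $2C=\{2c:c\in C\}$.
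\end{lemma}

\begin{proof} For a $k$-coloring $\chi$ let $F_\chi$ be the set of all $x$ with $\chi(x)=\chi(2c-x)$ for some $c\in C$. There are finitely many colors and centers, so $\chi$ witnesses that $C$ is not $k$-centerpole exactly when $F_\chi$ is finite. In that case the color classes with $F_\chi$ removed are $2C$-free. Conversely, let $k$ such sets cover all but a finite set $F$. Color according to these sets, and color $F$ arbitrarily. Then $F_\chi\subset F\cup(2C-F)$ is finite.
\end{proof}

For $x\in\IR^k$ let $[x]$ be the nearest point of $\IZ^k$, which is unique for almost all $x$. Let $\xi$ be a random vector in $\IR^k$ with an even density, and for $t\in\IR^k$ let $\mu_t$ be the distribution of $[t+\xi]$. We call sets $U,V\subset\IZ^k$ {\em $\xi$-close\/} if there is $t$ such that $\mu_t(U)$ and $\mu_t(V)$ are both at least $\frac1{k+1}$.

\begin{lemma}\label{l:BU} Let $k\ge2$. If a finite set $C\subset\IZ^k$ meets $U-V$ for all $\xi$-close sets $U,V$, then $C$ is $k$-centerpole.
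\end{lemma}

\begin{proof} Suppose not. Take the cover given by Lemma~\ref{l:free} and pass to preimages under $x\mapsto2x$. This gives a partition of $\IZ^k$ into a finite set $F$ and $C$-free sets $Y_1,\dots,Y_k$. Choose $R>0$ so large that $\mu_t(F)\le\frac1{k(k+1)}$ whenever $\|t\|=R$.

Translation is continuous in $L^1(\IR^k)$, so the map $t\mapsto(\mu_t(Y_i))_{i<k}\in\IR^{k-1}$ is continuous. By the Borsuk--Ulam theorem there is $t$ with $\|t\|=R$ such that $\mu_t$ and $\mu_{-t}$ agree on $Y_1,\dots,Y_{k-1}$. They then agree on $Y_k\cup F$ as well. One of these $k$ sets has measure at least $\frac1k$. Hence for some $i$ both $\mu_t(Y_i)$ and $\mu_{-t}(Y_i)$ are at least $\frac1k-\frac1{k(k+1)}=\frac1{k+1}$.

Since the density of $\xi$ is even, $\mu_{-t}(Y_i)=\mu_t(-Y_i)$. Thus $Y_i$ and $-Y_i$ are $\xi$-close, and $C$ meets $Y_i+Y_i$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:ball}}\label{s:ball}

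We use McDiarmid's inequality \cite{McD}. Let $d$ be a function of $k$ independent random variables that changes by at most $1$ when one variable is changed. Then for $u\ge0$ each of the events $d\ge\IE d+u$ and $d\le\IE d-u$ has probability at most $e^{-2u^2/k}$.

Let $\xi$ be uniform on $[-\frac12,\frac12]^k$. Then each $\mu_t$ is a product measure on a translate $I$ of $\{0,1\}^k$. Suppose that $\mu_t(U),\mu_t(V)\ge\frac1{k+1}$. We may assume that $U,V\subset I$. Put $u_0=\sqrt{\frac k2\ln(k+1)}$, and let $d(x)$ be the $\|\cdot\|_1$-distance from $x\in I$ to $U$.

The function $d$ vanishes on $U$, so the lower tail estimate gives $\IE d\le u_0$. The upper tail estimate gives $\min_Vd\le\IE d+u_0$. Hence $U-V$ contains a vector $x\in\{-1,0,1\}^k$ with $\|x\|_1\le2u_0=\sqrt{2k\ln(k+1)}$, and Lemma~\ref{l:BU} applies.

Finally, every such vector is a sum of $\lfloor2u_0\rfloor$ terms from $\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_k\}$, where $\mathbf e_i$ are the basis vectors. This gives the bound on the cardinality. \qed

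\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

We use Borell's reverse hypercontractive inequality \cite{Bor} in its two-function form (cf.\ \cite{MORSS}). Let $0<\rho<1$, and let $\xi,\eta$ be jointly Gaussian centered vectors in $\IR^k$, each with covariance $\sigma^2I$, such that $\IE\xi_i\eta_j=\rho\sigma^2\delta_{ij}$. Then for measurable $f,g\ge0$
$$\IE f(\xi)g(\eta)\ge\big(\IE f(\xi)^{1-\rho}\big)^{1/(1-\rho)}\big(\IE g(\eta)^{1-\rho}\big)^{1/(1-\rho)}.$$

Let $k$ be large and put
$$\tau=2\sqrt{\frac{\ln(k+1)}k},\quad\rho=1-\tau,\quad\sigma^2=\frac{\rho k^2}{1-\rho^2},\quad\e=\tfrac14\rho^{k/2}(k+1)^{-2/\tau}.$$
Since $-\ln\rho=\tau+O(\tau^2)$, we have
\begin{equation}\label{e:eps}\ln(1/\e)=2\sqrt{k\ln k}+O(\ln k).\end{equation}

Let $\xi,\eta$ be as above and let $\varphi$ be their common density. Let $\psi_1$ be the centered Gaussian density on $\IR$ with variance $k^2$, and let $\psi(x)=\prod_i\psi_1(x_i)$. For $a\in\IZ^k$ put
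$$\psi^*(a)=\max_{\|z\|_\infty\le1}\psi(a+z)=\prod_i\psi_1\big(\max\{|a_i|-1,0\}\big).$$
The sum of one factor over $a_i\in\IZ$ lies between $1$ and $1+3\psi_1(0)$. Therefore $\sum_a\psi^*(a)\le e^{3/\sqrt{2\pi}}<4$. Let $\nu$ be the probability measure on $\IZ^k$ proportional to $\psi^*$.

\begin{claimm}\label{cl:mix} For any $\xi$-close sets $U,V$ there are functions $f,g:\IZ^k\to[0,\infty)$ of $\ell^2$-norm at most $1$, supported on $U$ and $V$ respectively, such that
$$\sum_{u,v}f(u)g(v)\nu(u-v)\ge\e.$$
\end{claimm}

\begin{proof} The joint density of $(\xi,\eta)$ is
$$p(x,y)=\frac{(2\pi\sigma^2)^{-k}}{(1-\rho^2)^{k/2}}\exp\Big(-\frac{\rho\|x-y\|^2}{2\sigma^2(1-\rho^2)}-\frac{\|x\|^2+\|y\|^2}{2\sigma^2(1+\rho)}\Big).$$
As $\sigma^2(1-\rho^2)=\rho k^2$ and $1+\rho\le2$, we get
$$p(x,y)\le\rho^{-k/2}\psi(x-y)\sqrt{\varphi(x)\varphi(y)}.$$

Choose $t$ with $\mu_t(U),\mu_t(V)\ge\frac1{k+1}$. Let $h(u)$ be the integral of $\sqrt\varphi$ over the unit cube $\{x:[t+x]=u\}$. By the Cauchy--Schwarz inequality $h(u)^2\le\mu_t(\{u\})$, so $f=h\mathbf 1_U$ and $g=h\mathbf 1_V$ have $\ell^2$-norm at most $1$.

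If $[t+x]=u$ and $[t+y]=v$, then $\psi(x-y)\le\psi^*(u-v)\le4\nu(u-v)$. Borell's inequality now yields
$$(k+1)^{-2/\tau}\le\IP\big([t+\xi]\in U,\ [t+\eta]\in V\big)\le4\rho^{-k/2}\sum_{u,v}f(u)g(v)\nu(u-v).\qedhere$$
\end{proof}

Next we replace $\nu$ by a measure with small support, by random sampling in the manner of Alon and Roichman \cite{AR}. For a measure $\lambda$ on $\IZ^k$ write $\hat\lambda(\theta)=\sum_a\lambda(a)e^{i\langle\theta,a\rangle}$. Put $M=\lceil k^2\e^{-2}\rceil$.

\begin{claimm}\label{cl:sample} There is a probability measure $\lambda$, supported on at most $M$ points of $\IZ^k\cap[-k^2,k^2]^k$, such that $\max_\theta|\hat\lambda(\theta)-\hat\nu(\theta)|<\e$.
\end{claimm}

\begin{proof} Let $\lambda$ be the empirical measure of $M$ independent samples from $\nu$. A given coordinate of a sample exceeds $k^2$ in absolute value with probability at most
$$2\sum_{l\ge k^2}\psi_1(l)\le2e^{-(k-1)^2/2}.$$
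By (\ref{e:eps}), all samples lie in the required cube with probability $1-o(1)$. In that case $\hat\lambda$ is $k^3$-Lipschitz with respect to $\|\cdot\|_\infty$. So is $\hat\nu$, because $\sum_a\nu(a)\|a\|_1=O(k^2)$.

Take a grid in $[0,2\pi]^k$ with mesh $\e/(4k^3)$ and at most $(26k^3/\e)^k$ points. Apply Hoeffding's inequality to the real and imaginary parts. At a given grid point it gives
$$\IP\big(|\hat\lambda-\hat\nu|\ge\e/2\big)\le4e^{-M\e^2/16}\le4e^{-k^2/16}.$$
By (\ref{e:eps}) the grid has $e^{o(k^2)}$ points. So with probability $1-o(1)$ we have $|\hat\lambda-\hat\nu|<\e/2$ on the whole grid, and the Lipschitz bounds give $|\hat\lambda-\hat\nu|<\e$ everywhere.
\end{proof}

Let $C$ be the support of $\lambda$, and let $U,V,f,g$ be as in Claim~\ref{cl:mix}. By Parseval's identity and Claim~\ref{cl:sample}, convolution with $\lambda-\nu$ has norm less than $\e$ on $\ell^2(\IZ^k)$. Hence $\sum_{u,v}f(u)g(v)\lambda(u-v)>0$, which means that $C$ meets $U-V$. By Lemma~\ref{l:BU} the set $C$ is $k$-centerpole, and by (\ref{e:eps})
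$$\ln|C|\le\ln M=4\sqrt{k\ln k}+O(\ln k).$$
This proves Theorem~\ref{t:upper}. \qed

\section{Rank vectors}\label{s:rank}

Let $X\subset\IZ^m$ be finite and non-empty. For $x\in X$ and $1\le j\le m+1$ put
$$X_j(x)=\{z\in X:z_i=x_i\mbox{ for all $i<j$}\}.$$
Thus $X_1(x)=X$ and $X_{m+1}(x)=\{x\}$.

\begin{definition} The {\em rank vector\/} $\rk^X(x)\in[-1,1]^m$ of a point $x\in X$ has coordinates
$$\rk^X_j(x)=\frac1{|X_j(x)|}\sum_{z\in X_j(x)}\sgn(x_j-z_j).$$
\end{definition}

This is a centered discrete form of the Rosenblatt transformation \cite{Ros}. It changes sign under central symmetries:
\begin{equation}\label{e:odd}\rk^{b-X}(b-x)=-\rk^X(x)\quad\mbox{for all $b\in\IZ^m$}.\end{equation}

We shall show that most rank vectors are long, while the rank vectors of adjacent points of a sum graph are nearly opposite. The first lemma combines Pinsker's inequality with the chain rule, as in Marton's argument \cite{Mar}.

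\begin{lemma}\label{l:pinsker} For each non-empty $Y\subset X$,
$$\sum_{y\in Y}\|\rk^Y(y)-\rk^X(y)\|^2\le2|Y|\ln\frac{|X|}{|Y|}.$$
\end{lemma}

\begin{proof} Fix $y\in Y$ and $j\le m$. Let $p$ and $p'$ be the distributions of the $j$-th coordinate of a uniform point of $Y_j(y)$ and of $X_j(y)$, respectively. Then $|\rk_j^Y(y)-\rk_j^X(y)|\le\|p-p'\|_1$. By Pinsker's inequality,
$$\|p-p'\|_1^2\le2\sum_vp(v)\ln\frac{p(v)}{p'(v)}=\frac2{|Y_j(y)|}\sum_{z\in Y_j(y)}\ln\frac{|Y_{j+1}(z)|\,|X_j(z)|}{|Y_j(z)|\,|X_{j+1}(z)|}.$$
Summing over $y\in Y$ gives twice the sum of the last logarithm over $z\in Y$. For each $z$, the sum of this logarithm over $j$ telescopes to $\ln(|X|/|Y|)$.
\end{proof}

\begin{lemma}\label{l:opposite} Let $B\subset\IZ^m$ have at most $N\ge1$ points, and let $\beta=\ln(N+1)$. There is $X'\subset X$ with $|X'|\ge\frac34|X|$ such that
$$\|\rk^X(x)+\rk^X(y)\|^2\le64\beta\quad\mbox{whenever $x,y\in X'$ and $x+y\in B$}.$$
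\end{lemma}

\begin{proof} Call $(x,y)\in X^2$ {\em bad\/} if $x+y\in B$ and the inequality fails. Take a maximal family $P$ of bad pairs with distinct first entries and distinct second entries. For $b\in B$ let $Y_b$ consist of the first entries of the pairs in $P$ with sum $b$. Both $Y_b$ and $b-Y_b$ lie in $X$, and the sets $Y_b$ are pairwise disjoint. If $x\in Y_b$ and $y=b-x$, then by (\ref{e:odd})
$$\rk^X(x)+\rk^X(y)=\big(\rk^X(x)-\rk^{Y_b}(x)\big)+\big(\rk^X(y)-\rk^{b-Y_b}(y)\big).$$
Apply Lemma~\ref{l:pinsker} to the non-empty sets among $Y_b$ and $b-Y_b$. This gives
$$64\beta|P|\le8\sum_b|Y_b|\ln\frac{|X|}{|Y_b|}\le8\beta|X|.$$
The last step holds because a partition of $X$ into at most $N+1$ parts has entropy at most $\beta$. So $|P|\le|X|/8$. Obtain $X'$ by deleting both entries of all pairs in $P$. By maximality of $P$, no bad pair remains.
\end{proof}

The counting in the next lemma is related to the query complexity of P\'alv\"olgyi and Zhelezov \cite{PZ}.

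\begin{lemma}\label{l:long} Let $R,T$ be positive integers, $q=2R+1$, and $X\subset[-R,R]^m$. The number of $x\in X$ with $\|\rk^X(x)\|^2<T/128$ is at most
$$(mq+1)^T+e^{-T/32}|X|.$$
\end{lemma}

\begin{proof} Call an index $j\le m$ {\em light\/} for $x$ if $|X_{j+1}(x)|\le\frac12|X_j(x)|$. If $j$ is not light, then $x_j$ is the unique value taken by more than half of the points of $X_j(x)$. So $x$ is determined by the list of pairs $(j,x_j)$ with $j$ light. Hence at most $(mq+1)^T$ points have fewer than $T$ light indices.

Now let $x$ be uniform in $X$, and write $\rk_j=\rk_j^X(x)$. We claim that, given $x_1,\dots,x_{j-1}$ and given that $j$ is light, the event $|\rk_j|\ge\frac14$ has probability at least $\frac14$.

To see this, cut $[-1,1]$ into consecutive intervals, one for each possible value of $x_j$ in increasing order, with lengths equal to twice the conditional probabilities. Then $\rk_j$ is the midpoint of the interval of $x_j$, and $j$ is light exactly when this interval has length at most $1$. Call an interval {\em central\/} if its midpoint lies in $(-\frac14,\frac14)$. There are two cases.
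\smallskip

1) All intervals have length at most $1$. Then the central ones lie in $[-\frac34,\frac34]$, so the others make up at least a quarter of the total length.
\smallskip

2) One interval is longer than $1$. It contains $0$ in its interior. The intervals to its right fill a segment $[u,1]$ with $u>0$, and the central ones among them lie in $(0,\frac12)$. So the non-central ones fill at least half of $[u,1]$. The same holds on the left.
\smallskip

This proves the claim. Put $\theta=\frac34+\frac1{4e}$, so that $-\ln\theta>\frac18+\frac1{32}$. Define $\zeta_j=1$ if $j$ is not light. For light $j$ put $\zeta_j=(e\theta)^{-1}$ if $|\rk_j|\ge\frac14$, and $\zeta_j=\theta^{-1}$ otherwise. The variable $\zeta_j$ depends only on $x_1,\dots,x_j$. By the claim, $\IE(\zeta_j\mid x_1,\dots,x_{j-1})\le1$, and hence $\IE\prod_j\zeta_j\le1$.

If $\|\rk^X(x)\|^2<T/128$, then fewer than $T/8$ indices have $|\rk_j|\ge\frac14$. If in addition $x$ has at least $T$ light indices, then $\prod_j\zeta_j\ge\theta^{-T}e^{-T/8}\ge e^{T/32}$. By Markov's inequality this happens with probability at most $e^{-T/32}$.
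\end{proof}

\section{Covering $\IZ^m$ by $B$-free sets}\label{s:cover}

In this section $N,R$ are positive integers, $B\subset\IZ^m\cap[-R,R]^m$ has at most $N$ points, and
\begin{equation}\label{e:T}q=2R+1,\qquad\beta=\ln(N+1),\qquad T=\lceil2^{14}\beta^2\rceil.\end{equation}
We turn rank vectors into $B$-free sets by the Gaussian rounding of Karger, Motwani and Sudan \cite{KMS}.

\begin{lemma}\label{l:indep} Each set $X\subset\IZ^m\cap[-R,R]^m$ with $|X|\ge8(mq+1)^T$ contains a $B$-free subset with at least $|X|/25$ points.
\end{lemma}

\begin{proof} Write $\rk=\rk^X$ and $h=\sqrt{128}\,\beta$, so that $h^2\le T/128$. Let $X'$ be given by Lemma~\ref{l:opposite}, and put $X''=\{x\in X':\|\rk(x)\|\ge h\}$. By Lemma~\ref{l:long},
$$|X''|\ge\big(\tfrac34-\tfrac18-e^{-T/32}\big)|X|\ge\tfrac12|X|.$$
Let $g$ be a standard Gaussian vector in $\IR^m$. Let $Y$ be the set of $x\in X''$ such that
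\begin{itemize}
\item $\langle g,\rk(x)\rangle\ge h$, and
\item $\langle g,\rk(x)+\rk(y)\rangle<2h$ for all $y\in X''$ with $x+y\in B$.
\end{itemize}
These conditions make $Y$ a $B$-free set.

For $x\in X''$ the first condition holds with probability greater than $0.15$. The second involves at most $N$ points $y$, and for each of them it fails with probability at most $\exp\big(-(2h)^2/(128\beta)\big)=(N+1)^{-4}$. Since $N(N+1)^{-4}\le\frac1{16}$, we obtain
$$\IE|Y|\ge\big(0.15-\tfrac1{16}\big)|X''|\ge|X|/25.\qedhere$$
\end{proof}

\begin{proposition}\label{p:cover} The group $\IZ^m$ is the union of a set $Z$ with $|Z|\le8(mq+1)^T$ and at most $28m\ln q$ sets which are $B$-free.
\end{proposition}

\begin{proof} The $2m$ half-spaces $\{x:\pm x_i>R\}$ are $B$-free and cover everything outside $[-R,R]^m$. From the $q^m$ remaining points, remove $B$-free sets by Lemma~\ref{l:indep} for as long as it applies. Each step multiplies the number of remaining points by at most $e^{-1/25}$, so there are at most $25m\ln q+1$ steps. Finally, $2m+1\le3m\ln q$.
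\end{proof}

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

Let $C\subset\IZ^n$ be a $k$-centerpole set with $N$ points and diameter $D$. A singleton $\{c\}$ is not $2$-centerpole, since $x$ and $2c-x$ can be given different colors for all $x\ne c$. So $N\ge2$ and $D\ge1$. After a translation we may assume that $0\in C$. Put $A=2C$, so that $\|a\|_1\le2D$ for $a\in A$.

Define $\beta$ and $T$ by (\ref{e:T}), and put
$$m=21T,\qquad L=mD,\qquad Q=2L+1,\qquad R=2DL,\qquad q=2R+1.$$
Note that $mq+1\le Q^2$.

We shall apply Proposition~\ref{p:cover} to several linear images of $A$ in $\IZ^m$. Each application makes the uncolored part of $\Gamma(A)$ sparser, in the following sense.

A {\em walk of length $j$ in\/} $W\subset\IZ^n$ is a sequence $x_0,\dots,x_j\in W$ with $a_i=x_{i-1}+x_i\in A$ for all $i$. Its {\em displacement\/} is
$$x_0-(-1)^jx_j=a_1-a_2+\dots-(-1)^ja_j.$$
Let $\Sigma_\ell(W)$ be the set of displacements of the walks of length at most $\ell$ in $W$. Clearly $|\Sigma_\ell(W)|\le(N+1)^\ell$. Cutting a walk in two shows that each element of $\Sigma_{2\ell}(W)$ is a sum or a difference of two elements of $\Sigma_\ell(W)$. Hence
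\begin{equation}\label{e:double}|\Sigma_{2\ell}(W)|\le2|\Sigma_\ell(W)|^2.\end{equation}

\begin{claimm}\label{cl:step} Suppose that $|\Sigma_\ell(W)|\le Q^{5T}$. Then there are a homomorphism $\pi:\IZ^n\to\IZ^m$ and a set $Z\subset\IZ^m$ with $|Z|\le8Q^{2T}$ such that, for $W'=W\cap\pi^{-1}(Z)$,
\begin{enumerate}
\item[\textup{(1)}] $W\setminus W'$ is covered by at most $56m\ln Q$ sets which are $A$-free;
\item[\textup{(2)}] $\pi$ is injective on $\Sigma_{2\ell}(W')$;
\item[\textup{(3)}] $|\Sigma_{2\ell}(W')|\le Q^{5T}$.
\end{enumerate}
\end{claimm}

\begin{proof} Choose the entries of the matrix of $\pi$ independently and uniformly from $\{-L,\dots,L\}$. A non-zero vector lies in the kernel with probability at most $Q^{-m}$. By (\ref{e:double}), the set $\Sigma_{2\ell}(W)$ has fewer than $2Q^{20T}<Q^m$ unordered pairs of distinct elements. So we can fix $\pi$ that is injective on $\Sigma_{2\ell}(W)$, which gives (2).

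The set $B=\pi(A)$ lies in $[-R,R]^m$. Let $Z$ be given by Proposition~\ref{p:cover}; then $|Z|\le8Q^{2T}$. Preimages of $B$-free sets are $A$-free and $q\le Q^2$, so (1) holds.

Finally, $\pi$ maps $\Sigma_{2\ell}(W')$ injectively into $(Z+Z)\cup(Z-Z)$. This set has at most $128Q^{4T}\le Q^{5T}$ elements, which proves (3).
\end{proof}

Put $\ell_0=\lfloor5T\ln Q/\beta\rfloor$ and $J=\lceil2\log_2\beta\rceil+4$. Then $|\Sigma_{\ell_0}(\IZ^n)|\le Q^{5T}$. Starting from $\IZ^n$ and $\ell_0$, apply Claim~\ref{cl:step} $J$ times, doubling the length each time. We obtain maps $\pi_i$ and sets $Z_i$ for $i\le J$. Let
$$\Pi=(\pi_1,\dots,\pi_J),\qquad W=\Pi^{-1}(Z_1\times\dots\times Z_J),\qquad\ell=2^J\ell_0.$$
The complement of $W$ is covered by at most $56Jm\ln Q$ sets which are $A$-free, and $\Pi$ is injective on $\Sigma_\ell(W)$.

It remains to cover $W$, which we may assume to be non-empty. Let $G$ be the subgraph of $\Gamma(\Pi(A))$ induced on $\Pi(W)$, and let $s=\log_2|\Pi(W)|$. Since $|\Pi(W)|\le Q^{3TJ}$, we have $2s+1\le9TJ\ln Q$. On the other hand, $\ell_0\ge4T\ln Q/\beta$, and $2^J\ge4J\beta$ because $2^{J/2}\ge\max\{4\beta,J\}$. Therefore
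\begin{equation}\label{e:s}2s+1\le9TJ\ln Q\le\ell.\end{equation}

The next claim is the standard low-diameter decomposition of a graph, cf.\ \cite{LS}.

\begin{claimm}\label{cl:carve} The vertices of $G$ can be split into at most $s+1$ classes so that each connected component of each class lies within distance $s$ of one vertex of $G$.
\end{claimm}

\begin{proof} Pick a vertex and let $O_j$ be the ball of radius $j$ around it. Take the least $j$ with $|O_{j+1}|<2|O_j|$. Then $|O_j|\ge2^j$, so $j\le s$. Put $O_j$ into the first class, set $O_{j+1}\setminus O_j$ aside, and delete $O_{j+1}$. Repeat in the remaining graph until it is empty.

The chosen balls are the components of the first class, and together they contain more than half of the vertices. Treat the graph on the vertices set aside in the same way to form the second class, and so on.
\end{proof}

\begin{claimm}\label{cl:lift} The preimage under $\Pi$ of each class is the union of a finite set and two $A$-free sets.
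\end{claimm}

\begin{proof} Walks in $G$ lift to $W$. Indeed, if $x\in W$ and $z\in\Pi(W)$ satisfy $\Pi(x)+z=\Pi(a)$ with $a\in A$, then $a-x$ is a neighbor of $x$ that lies in $\Pi^{-1}(z)\subset W$.

Let $E$ be a connected component of the subgraph of $\Gamma(A)$ induced on the preimage of a class. Then $\Pi(E)$ lies within distance $s$ of some vertex $z_0$ of $G$. So each $x\in E$ is joined to some $\bar x\in\Pi^{-1}(z_0)$ by a walk of length at most $s$ in $W$.

Let $x,y\in E$ be adjacent. By (\ref{e:s}), the points $\bar x$ and $\bar y$ are joined by a walk of length at most $\ell$ in $W$. Two cases are possible.
\smallskip

1) The length is even. Then $\bar x-\bar y$ and $0$ both lie in $\Sigma_\ell(W)$ and in the kernel of $\Pi$. Hence $\bar y=\bar x$.
\smallskip

2) The length is odd. Then $\bar x+\bar y$ is an element $b$ of $\Sigma_\ell(W)$ with $\Pi(b)=2z_0$. By injectivity, $b$ does not depend on $x$ and $y$, and $\bar y=b-\bar x$.
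\smallskip

Since $E$ is connected, $\bar x$ takes at most two values on $E$. All degrees in $\Gamma(A)$ are at most $N$, so $|E|\le2(N+1)^s$.

Suppose that $E$ is not bipartite, a loop being counted as an odd cycle. Then each $x\in E$ starts a closed walk of odd length at most $2|E|$. Its displacement is $2x$, so $\|x\|_1\le2D|E|\le4D(N+1)^s$. Thus the non-bipartite components together form a finite set. The other components are covered by two $A$-free sets.
\end{proof}

We have covered all but finitely many points of $\IZ^n$ by at most
$$56Jm\ln Q+2(s+1)=O(JT\ln Q)$$
sets which are $2C$-free. Since $C$ is $k$-centerpole, Lemma~\ref{l:free} gives $k=O(JT\ln Q)$, with an absolute implied constant.

If $\beta\le k$, then $J=O(\ln k)$ and $\ln Q=O(\ln(kD))$. As $T=O(\beta^2)$, we conclude that
$$k=O\big(\beta^2\ln k\cdot\ln(kD)\big).$$
If $\beta>k$, this estimate is trivial. Since $\ln|C|=\ln N\ge\beta/2$, Theorem~\ref{t:lower} follows. \qed

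\section{Open problems}\label{s:OP}

Corollary~\ref{c:sharp} suggests that the answer to the first problem is affirmative.

\begin{problem} Is $c_k(\IZ^k)=\exp(k^{1/2+o(1)})$, with no restriction on the diameter? Does $c_k(\IZ^k)$ at least grow faster than every polynomial?
\end{problem}

The factor $\ln(kD)$ in Theorem~\ref{t:lower} arises because each $B$-free set in Proposition~\ref{p:cover} removes only a constant fraction of a cube whose side grows with $D$.

For $2k^3\le D\le k^{O(1)}$, Theorems~\ref{t:upper} and \ref{t:lower} place $\ln c_k(\IZ^k;D)$ between constant multiples of $\sqrt k/\ln k$ and $\sqrt{k\ln k}$.

\begin{problem} What is the order of $\ln c_k(\IZ^k;D)$ in this range? In particular, is $c_k(\IZ^k)\le\exp(O(\sqrt k))$?
\end{problem}

\end{document}
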